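\documentclass[twoside,twocolumn,english,pre]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\begin{document}

\title{Line shape and size scaling of the wavevector resonance in a nonlinear two-wavespeed billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean-square nonlinear coupling between eigenmodes of a two-wavespeed billiard peaks where three constituent waves are collinear. The peak is calculated for the exact modes of a clamped 2D elastic billiard with any isotropic quadratic nonlinearity, without a random-wave hypothesis or a correlation cutoff. At a frequency resolution $1/T$ coarser than the inverse transit time, its normalized height is proportional to $\sqrt{T}$ and independent of the billiard size $L$. For $T\propto L$ it grows as $\sqrt{L}$, with a coefficient that is obtained as a sum over rays. Reflected rays, which the random-wave estimate omits, contribute at leading order.
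\end{abstract}

\pacs{05.45.Mt, 43.25.+y, 62.30.+d}


\maketitle

Weak nonlinearity transfers energy among the modes of a reverberant body at a rate set by the mean square of their coupling coefficients. Akolzin and Weaver evaluated this mean for elastic solids \cite{AW04} under the Random Wave Model (RWM) \cite{Berry}, and found peaks where waves of different speeds interact collinearly. They later observed this wavevector resonance in simulations of 2D billiards \cite{AW06}. Their 2D estimate damps the modal correlator by a postulated factor $\exp(-r/L)$, and predicts growth as $\sqrt{L}$ with billiard size $L$. The simulations did not show the growth. Finite source bandwidth was suggested as the cause, and the dependence on billiard shape was left open.

Collinear singularities are also familiar in wave turbulence, where finite time or dispersion limits them \cite{turbulence}. Ray corrections to the RWM have been studied for correlators and for four-wave matrix elements in quantum dots \cite{dots}. For exact eigenfunctions, Wyman \cite{Wyman} expressed the smoothed sum of squared triple products through the triangle formed by the three wavenumbers, and Ref.~\cite{WXZ} treats longer products. These theorems concern scalar waves on manifolds without boundary, at times below the injectivity radius. Their asymptotics exclude collinear configurations, and with them the resonance. The purpose of this paper is to find the leading term at the resonance itself, for exact modes, with the wall, mode conversion and any fixed number of transit times included.

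The billiard is a fixed planar shape dilated by a factor $L$, with area $A$ and perimeter $P$. Its wall consists of finitely many smooth arcs and has no corners or cusps, the stadium being an example. Ray chaos is allowed but not required. The real orthonormal modes vanish on the wall and satisfy $\mathcal{L}u_{n}=\lambda_{n}^{2}u_{n}$, where, in Cartesian components,
\[
(\mathcal{L}u)_{i}=-\sigma_{ij,j},\quad\sigma_{ij}=c_{t}^{2}u_{i,j}+(c_{l}^{2}-c_{t}^{2})\delta_{ij}u_{k,k},
\]
and $c_{l}>c_{t}$. They are coupled by the matrix $N=V[1]$, with
\[
V[\chi]_{n_{1}n_{2}n_{3}}=\int\chi\,\Phi(\nabla u_{n_{1}},\nabla u_{n_{2}},\nabla u_{n_{3}})\,dx .
\]
Here $\Phi$ is any symmetric trilinear form invariant under rotations and reflections. The coupling strength at frequencies $\omega_{1},\omega_{2},\omega_{3}>0$ is defined by a spectral average in a single billiard:
\begin{gather}
S=\sum N_{n_{1}n_{2}n_{3}}^{2}F_{T}(\lambda_{n_{1}}-\omega_{1},\lambda_{n_{2}}-\omega_{2},\lambda_{n_{3}}-\omega_{3}),\nonumber\\
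\mathbb{N}=\pi S/2D_{1}D_{2}D_{3},\label{eq:S}
\end{gather}
where $D_{j}=A\omega_{j}(c_{l}^{-2}+c_{t}^{-2})/2\pi$ is the modal density. The window $F_{T}(\nu)=T^{3}F(T\nu)\geq0$ has unit integral. Its transform $\hat{F}_{T}(\tau)=\int F_{T}e^{i\nu\cdot\tau}d^{3}\nu$ is smooth and vanishes unless all $|\tau_{j}|<T$. Both signs of each $\lambda_{n}$ are summed over; the negative ones add a negligible amount, and make the window a superposition of the propagators $\cos(\tau\sqrt{\mathcal{L}})$.

To lowest order in the nonlinearity, $\mathbb{N}$ determines the power delivered to a combination frequency \cite{AW04}. The window is then the product of two source spectra and the frequency resolution of the observation. In what follows frequencies and wavespeeds are fixed and of order unity, $T$ is large but $O(L)$, and $C$ denotes constants independent of $L$ and $T$.

A channel is an assignment of a type, $l$ or $t$, to each of the three waves. It fixes their speeds $c_{j}$, wavenumbers $k_{j}=\omega_{j}/c_{j}$, and equipartition weights $w_{j}=c_{j}^{-2}/(c_{l}^{-2}+c_{t}^{-2})$. The polarization $e_{j}$ is the direction of propagation $\hat{p}_{j}$, turned by a right angle for type $t$. The plane-wave interaction amplitude is $\Gamma=\Phi(e_{1}\otimes\hat{p}_{1},e_{2}\otimes\hat{p}_{2},e_{3}\otimes\hat{p}_{3})$. The first result is that
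\begin{align}
S&=A\int F_{T}(\nu)S^{\infty}(\omega+\nu)\,d^{3}\nu+O(LT^{3/2}),\label{eq:short}\\
S^{\infty}&=\sum_{\text{channels}}\frac{(k_{1}k_{2}k_{3})^{3}\,\Gamma^{2}}{(2\pi)^{3}c_{1}c_{2}c_{3}\,\Delta}.\nonumber
\end{align}
Here $\Gamma$ is evaluated on the wavevector triangle with sides $k_{j}$, and $\Delta$ is its area; a channel with no such triangle is omitted. The main term is the RWM value for a boundless medium, and its scalar counterpart is that of Ref.~\cite{Wyman}. What is added is an error bound that includes the wall and holds through the resonance, where $\Delta=0$.

A channel is called collinear if one wavenumber is the sum of the other two. Its waves, and the arguments of $F$, are then numbered so that $k_{1}=k_{2}+k_{3}$. For a small mismatch $\delta=k_{2}+k_{3}-k_{1}>0$ one has $\Delta^{2}\simeq k_{1}k_{2}k_{3}\delta/2$, and $S^{\infty}$ contributes $2\mathcal{C}\sqrt{\pi/\delta}$ to $\mathbb{N}$, with
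\begin{equation}
\mathcal{C}=\sqrt{\pi/8}\,A^{-2}w_{1}w_{2}w_{3}(k_{1}k_{2}k_{3})^{3/2}\Gamma^{2}.\label{eq:C}
\end{equation}
Reflection in the common line shows that a collinear $\Gamma$ vanishes if the number of transverse waves is odd (cf. \cite{JK}). Thus the peak with one transverse wave, not seen in Ref.~\cite{AW06}, is absent for every isotropic nonlinearity. Only the channels $ttl$ and $lll$ can be singular.

The second result describes the peak for $T\propto L$. From a point $x$ and direction $\theta$, a ray of either type is traced forward and backward in time, branching at the wall into reflected and converted rays. At a point of a path $\gamma$ let $\tau$ be the signed travel time, and $R_{\gamma}$ the product of the flux-normalized plane-wave reflection coefficients. Let $J$ be the Jacobi field, \emph{i.e.} the transverse displacement per unit change of $\theta$; before the first reflection it equals the path length $\ell$. The ray amplitude is
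\[
a=R_{\gamma}(iJ)^{-1/2}e^{i\omega\tau}.
\]
The phase of the root starts at $-\pi/4$ and drops by $\pi/2$ at each zero of $J$. On backward paths this phase and $R_{\gamma}$ are conjugated. As $L\to\infty$ at any fixed $T/L$,
\begin{align}
\mathbb{N}=\sum\mathcal{C}\,\Bigl\langle\sum_{\gamma_{1}\gamma_{2}\gamma_{3}}\int d\ell\,|J|\,\bar{a}_{1}a_{2}a_{3}\,&\hat{F}_{T}(-\tau_{1},\tau_{2},\tau_{3})\Bigr\rangle\nonumber\\
&+o(A^{-2}L^{1/2}).\label{eq:main}
\end{align}
The outer sum is over collinear channels. The inner one is over triples of paths that start from the same $(x,\theta)$ and end, each in its original type, on the same oriented chord. The integral runs along that chord. The brackets denote the uniform average over $(x,\theta)$, taken with a weight $\eta$ that avoids singular rays and is raised to unity after $L\to\infty$, as specified below. Detunings of order $1/L$ are included by shifting $F$.

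The derivation starts from the fact that modes cannot concentrate in a small disk, even at the wall. Let $\Pi$ project on the modes with $|\lambda_{n}-\omega|\leq1/T$, where $\omega$ lies in a fixed small neighborhood of an $\omega_{j}$. For $u=\Pi u$ of unit norm, any disk $B_{r}$ of radius $r\geq1$, and any point $x$,
\begin{equation}
\int_{B_{r}}\left(|u|^{2}+|\nabla u|^{2}\right)\leq\frac{Cr}{T},\qquad|\nabla u(x)|^{2}\leq\frac{C}{T}.\label{eq:disk}
\end{equation}
Such bounds are known for Laplace eigenfunctions \cite{CT}. The proof here uses the multipliers of Rellich and Morawetz \cite{multipliers}, with an extra step for the two speeds. Take $u$ real and put $f=(\mathcal{L}-\omega^{2})u$, so that $\|f\|_{2}\leq C/T$. For a vector field $X$, multiplication by $X_{k}u_{i,k}+X_{k,k}u_{i}/2$ and integration by parts give
\begin{multline}
\int\left(X_{k,j}\sigma_{ij}u_{i,k}+\tfrac{1}{2}X_{k,kj}\sigma_{ij}u_{i}\right)=\tfrac{1}{2}\oint X_{\perp}\sigma_{ij}u_{i,j}\\
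+\int f_{i}\left(X_{k}u_{i,k}+\tfrac{1}{2}X_{k,k}u_{i}\right),\label{eq:virial}
\end{multline}
where $X_{\perp}$ is the outward normal component. A field that varies on the scale $L$ and has $X_{\perp}\geq1$ yields $\oint|\nabla u|^{2}\leq C/T$.

Now extend $u$ by zero. In the whole plane $(\mathcal{L}-\omega^{2})u$ is $f$ plus a layer of wall traction, so its squared $H^{-1}$ norm is at most $C/T$ by the trace inequality. Let $g$ be a narrow smooth cutoff equal to one near zero. Write $u=u^{l}+u^{t}+u^{0}$, where $u^{l,t}$ are the longitudinal and transverse parts of $u$ filtered by $g(c_{l,t}|p|-\omega)$. Their Fourier supports are disjoint annuli. The remainder is off shell, where $\mathcal{L}-\omega^{2}$ is invertible, so that $\|u^{0}\|_{H^{1}}^{2}\leq C/T$.

Let $M$ be the supremum of $r^{-1}\int_{B_{r}}|\nabla u|^{2}$ over all disks with $r\geq r_{0}\geq1$. For such a disk, centered at $x_{0}$, put $\varrho^{2}=|x-x_{0}|^{2}+r^{2}$ and $\mathcal{E}=M/r+1/T$. Summation over dyadic rings gives $\int\varrho^{-2}|\nabla u|^{2}=O(\mathcal{E})$. The same holds for $u^{l}$, $u^{t}$ and their derivatives, which are convolutions of $\nabla u$ with rapidly decaying kernels, and hence for $u$. Choose $X=\nabla\varrho$. The matrix $H=\nabla X$ obeys $r^{2}\varrho^{-3}\leq H\leq\varrho^{-1}$ and $|\nabla H|\leq C\varrho^{-2}$, so eq.~(\ref{eq:virial}) becomes
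\begin{equation}
c_{t}^{2}\int H_{jk}u_{i,j}u_{i,k}+(c_{l}^{2}-c_{t}^{2})\int H_{jk}u_{j,k}u_{i,i}=O(\mathcal{E}).\label{eq:mor}
\end{equation}
In the second integral, the terms containing $u^{0}$ are $O(\mathcal{E})$ by the Schwarz inequality, and $u_{i,i}^{t}=0$. The term $\int H_{jk}u_{j,k}^{t}u_{i,i}^{l}$ is also $O(\mathcal{E})$: a smooth filter that passes $u^{l}$ and annihilates $u^{t}$ leaves only its commutator with $H$, which is of order $\varrho^{-2}$. Since $u^{l}$ has no curl, two integrations by parts turn the remaining term into $\int H_{jk}u_{i,j}^{l}u_{i,k}^{l}+O(\mathcal{E})\geq-C\mathcal{E}$.

The first integral in eq.~(\ref{eq:mor}) is therefore $O(\mathcal{E})$, which implies $M\leq C(M/r_{0}+1/T)$ with $C$ independent of $r_{0}$. A large fixed $r_{0}$ gives $M\leq C/T$, and the decomposition of $u$ then bounds $|u|^{2}$ as well. The pointwise bound in eq.~(\ref{eq:disk}) follows from the integral one, applied to $u$ and $\mathcal{L}u$, by elliptic regularity on unit disks.

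The next step is to bound the coupling near the wall. The sum in eq.~(\ref{eq:S}) defines a scalar product and a norm, with $S=\|N\|^{2}$. If $\chi$ vanishes within $c_{l}T$ of the wall, the propagators do not reach the wall, and the norm has its boundless-medium value,
\begin{multline}
\|V[\chi]\|^{2}=\sum_{\text{channels}}\int\prod_{j}\frac{|p_{j}|^{2}d^{2}p_{j}}{(2\pi)^{2}}\,\Gamma^{2}\\
\times F_{T}(c_{j}|p_{j}|-\omega_{j})\,|\hat{\chi}(p_{1}+p_{2}+p_{3})|^{2}.\label{eq:free}
\end{multline}
At a given total wavevector $Q$, the window confines the cosine of the angle between $p_{2}$ and $p_{3}$ to a range $O(1/T+|Q|)$. The measure of such angles is at most of the order of the square root of that range. Hence
\begin{equation}
\|V[\chi]\|^{2}\leq CT^{1/2}\int(1+T|Q|)^{1/2}|\hat{\chi}(Q)|^{2}d^{2}Q.\label{eq:freebound}
\end{equation}

Let $\zeta$ be a cutoff, smooth on the scale $d$, to a strip of width $d$ along the wall, with $1\leq d\leq CT$. It will be shown that
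\begin{equation}
\|V[\zeta]\|^{2}\leq CLTd^{1/2}.\label{eq:wall}
\end{equation}
Split $\zeta$ into an innermost layer of unit width and layers $\zeta_{r}$ at distances $r=1,2,4,\ldots$ from the wall. Each $\zeta_{r}$ is a sum of $O(L/r)$ smooth bumps $\chi_{i}$ of size $r$. Choose $h\geq0$ such that $h(r\nu)\geq1$ for $|\nu|\leq1/T$ and $\hat{h}$ has small support. Apply the filters $\sum_{\pm}h[r(\pm\sqrt{\mathcal{L}}-\omega_{j})]$ to the three arguments of $V[\chi_{i}]$. The result $V_{i}$ is supported, in each argument, in a disk of radius $O(r)$ that misses the wall, and these disks have bounded overlap. Equation~(\ref{eq:freebound}), with $r$ in place of $T$, gives for its unweighted norm $\|V_{i}\|_{2}^{2}\leq Cr^{-3}r^{5/2}$.

Two arguments are now estimated by eq.~(\ref{eq:disk}), which says that $\Pi$ multiplies the squared norm of a function supported in $B_{r}$ by at most $Cr/T$. Bounded overlap is used in the third. With $\Pi_{j}$ acting on the $j$th argument,
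\begin{align*}
\|\Pi_{1}\Pi_{2}\Pi_{3}V[\zeta_{r}]\|_{2}^{2}&\leq\Bigl\|\sum_{i}\Pi_{1}\Pi_{2}V_{i}\Bigr\|_{2}^{2}\\
&\leq C\,\frac{L}{r}\,\frac{r^{2}}{T^{2}}\,r^{-1/2}=\frac{CLr^{1/2}}{T^{2}}.
\end{align*}
For the innermost layer, Bessel's inequality in the third argument and the pointwise bound in the other two give $CL/T^{2}$. The window is majorized by $T^{3}$ times a rapidly convergent sum of such triple projectors. Summing the norms of the layers, which form a geometric series, gives eq.~(\ref{eq:wall}). Frequencies far from the $\omega_{j}$ are harmless. There the window decays faster than any power of $T$ and of frequency, while the Bessel bound is the area of the strip times a polynomial in frequency.

Equation~(\ref{eq:short}) follows at once. Let $\chi$ rise from zero to one between the distances $2c_{l}T$ and $3c_{l}T$ from the wall. The product $(V[\chi],N)$ is unaffected by the wall, and is given by eq.~(\ref{eq:free}) with $|\hat{\chi}|^{2}$ replaced by $(2\pi)^{2}\delta^{2}(Q)\int\chi$. The integral of $\delta^{2}(Q)$ over the three directions is $2\pi/\Delta$. This gives the main term, with $\int\chi=A+O(LT)$ in place of $A$, and the factor multiplying it is $O(T^{1/2})$. In the rest, $(V[1-\chi],N)$, finite propagation speed allows $N$ to be restricted to a strip of width $O(T)$. That term is $O(LT^{3/2})$ by eq.~(\ref{eq:wall}). In particular, $S=O(L^{5/2})$ for $T\propto L$.

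To derive eq.~(\ref{eq:main}), one factor $N$ in $S$ is replaced by a superposition of beams. Call an initial ray regular if its branches have finitely many reflections within the time $T$, none grazing, critical, or at a junction of arcs. Almost every ray has a neighborhood of regular ones. Indeed, each conversion adjoins a transverse chord that meets the wall within the critical angle, and so is longer than $L/C$. A branch thus has finitely many conversions. Between them it is an ordinary billiard orbit, for which singular rays have measure zero \cite{CFS}, and conversions preserve sets of measure zero.

Let $\chi$ rise from zero to one between the distances $d/2$ and $d$ from the wall, with $d/L$ fixed. Let $\eta(x,\theta)$ be smooth and compactly supported among the regular rays starting beyond $d/2$. Both depend on $x$ through $x/L$ only. With $z=\epsilon L$, and $\theta_{p}$ the direction of $p$, define the sources
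\begin{multline*}
b_{j}(y)=\int\frac{d^{2}p}{(2\pi)^{2}}\,g(c_{j}|p|-\omega_{j})\,e_{j}(p)\\
\times\exp\left[ip\cdot(y-x)-zk_{j}(\theta_{p}-\theta)^{2}/2\right],
\end{multline*}
the Gaussian being cut off smoothly at angles of order one. Summing over collinear channels, put
\begin{equation}
V_{\epsilon}=-i\sum k_{1}k_{2}k_{3}\Gamma\sqrt{\frac{k_{1}z}{\pi}}\int dx\,d\theta\,\eta\;\bar{b}_{1}\otimes b_{2}\otimes b_{3}.\label{eq:Veps}
\end{equation}

In estimating $\|V[\chi]-V_{\epsilon}\|$, the window may be replaced by a majorant whose transform has arbitrarily small support, namely a sum of shifted copies of one such function. The norm is then that of the boundless medium, the tails of $b_{j}$ at the wall being smaller than any power of $1/L$. Non-collinear channels contribute $O(L^{2})$ to its square. In a collinear channel write $|p_{j}|=k_{j}+\mu_{j}/L$. Let $\alpha/\sqrt{L}$ be the angle between $p_{2}$ and $p_{3}$, $\theta$ the direction of $p_{1}$, and $Q/L$ the total wavevector. For large $L$,
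\[
\mu_{1}=\mu_{2}+\mu_{3}-k_{*}\alpha^{2}+Q_{\parallel},\qquad k_{*}=k_{2}k_{3}/2k_{1}.
\]
The Gaussian integral over direction in eq.~(\ref{eq:Veps}) shows that $V_{\epsilon}$ has the same limiting Fourier amplitude as $V[\chi]$, with $\hat{\chi}$ replaced by $\exp(-\epsilon k_{*}\alpha^{2})\hat{\eta}(\cdot,\theta)$. Rapid decay of the window, $\hat{\chi}$ and $\hat{\eta}$ ensures dominated convergence. The integral of the window over $\mu_{2}$, $\mu_{3}$ and $\alpha$ is bounded uniformly in $Q$. Parseval's identity therefore gives
\begin{equation}
\lim_{\epsilon\to0}\lim_{L\to\infty}L^{-5/2}\|V[\chi]-V_{\epsilon}\|^{2}\leq C'\langle(\chi-\eta)^{2}\rangle,\label{eq:approx}
\end{equation}
where $C'$ depends on $d/L$. By eqs.~(\ref{eq:wall}) and (\ref{eq:approx}) and the Schwarz inequality, $S-(N,V_{\epsilon})$ is an arbitrarily small multiple of $L^{5/2}$ if first $d/L$, then $\langle(\chi-\eta)^{2}\rangle$, and then $\epsilon$ are taken small. This is the sense in which $\eta\to1$. No information on the propagation of grazing or critical rays is needed.

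It remains to evaluate $(N,V_{\epsilon})$. By linearity and the sampling theorem, the window can be taken as a product of real factors $F_{j}$. The sums over modes then turn each source into the field $U_{j}=F_{j}(\sqrt{\mathcal{L}}-\omega_{j})b_{j}$, and the tensor product in eq.~(\ref{eq:Veps}) into the overlap $\int\Phi(\nabla\bar{U}_{1},\nabla U_{2},\nabla U_{3})\,dy$. If $\hat{F}_{j}$ is split into short pieces, each piece makes a segment of a free Gaussian beam out of $b_{j}$, and propagates it for a time less than $T$.

The standard theory of such beams is used here \cite{beams}. Along a regular ray the solution is a finite sum of beams, one on each path, together with evanescent wall layers. Their expansion can be continued until the remainder is below any power of $1/L$, uniformly on compact sets of regular rays. This requires the reflection problem to be solvable. For a clamped wall its determinant is $\cos(\vartheta_{l}-\vartheta_{t})$, with $\vartheta_{l,t}$ the two angles to the normal, and does not vanish on regular rays. On a path that ends in its original type the leading term is
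\begin{equation}
\frac{e_{j}\sqrt{k_{j}}}{(2\pi)^{3/2}c_{j}}\,\hat{F}_{j}(\tau)\frac{R_{\gamma}}{\sqrt{q}}\exp\left(i\omega_{j}\tau+\frac{ik_{j}q'\xi^{2}}{2q}\right).\label{eq:beam}
\end{equation}
Here $\xi$ is the distance from the path, $q'=dq/d\ell$, and $q=zJ_{0}+iJ$, where $J_{0}$ is the Jacobi field with initial value one and zero slope. The constant follows from the paraxial integral for $U_{j}$ before the first reflection. The other paths carry beams of the same form with a different constant and wavenumber.

Each beam has length of order $L$ and width of order $\sqrt{L}$. Three of them overlap on an area of order $L^{3/2}$ if they share a chord, and $O(L)$ otherwise. By dominated convergence in $(x,\theta)$, only shared chords survive. Consider three given reflection histories. At almost every initial ray for which their final lines coincide, the three maps from initial to final line have equal differentials, because smooth maps that agree on a set have equal derivatives almost everywhere on it. Each map preserves $k\,d\xi\,d\theta$, so its Jacobian is the ratio of the final to the initial speed. A triple starting as $ttl$ must therefore end as $ttl$. One starting as $lll$ ends as $lll$, or as $ttt$ with $\Gamma=0$. The three orientations must agree, since otherwise the overlap oscillates along the chord.

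Equality of the differentials also makes $q$ the same, up to sign, for the three beams. Since $k_{1}=k_{2}+k_{3}$, and $\mathrm{Im}(q'/q)=z/|q|^{2}$ by constancy of the Wronskian, the transverse integral is
\[
\int\exp\left(-k_{1}z\xi^{2}/|q|^{2}\right)d\xi=|q|\sqrt{\pi/k_{1}z},
\]
as in the Boyd--Kleinman theory of frequency mixing by focused beams \cite{BK}. It cancels the square root in eq.~(\ref{eq:Veps}), and the three gradients supply the factor $ik_{1}k_{2}k_{3}\Gamma$. Finally, $q\to iJ$ as $\epsilon\to0$. The limit can be taken under the integral, because $|q|\geq|J|$ and $J$ is linear on each chord, with at most a simple zero. The constant in $(N,V_{\epsilon})$ is
\[
2\pi A\,(k_{1}k_{2}k_{3})^{5/2}\Gamma^{2}/(2\pi)^{9/2}c_{1}c_{2}c_{3}.
\]
With $D_{j}w_{j}=Ak_{j}/2\pi c_{j}$ it turns into $\mathcal{C}$, which completes the derivation of eq.~(\ref{eq:main}).

The results can now be compared with the estimate of Ref.~\cite{AW06}. Let $\omega_{3}=\omega_{1}+\omega_{2}$ with $\omega_{1}>\omega_{2}$. The channel $lll$ is collinear at every frequency ratio and forms a background. The channel $ttl$ is collinear at $\omega_{2}/\omega_{3}=(1-c_{t}/c_{l})/2$ and forms the resonance. Its three waves can always share a chord by reflecting specularly along one orbit. Any other triple in eq.~(\ref{eq:main}) is a recombination of different paths.

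Recombination does not occur in the $ttl$ channel when $T/L$ is small. The wall then appears nearly straight, and can be met twice only along nearly grazing chords, which advance monotonically along it. If the initial ray is steep, the longitudinal wave is reflected at most once, and no transverse path returns to its point of reflection. If the ray is shallow, the transverse waves cannot convert, and a longitudinal wave that does convert leaves the wall for good.

Whenever recombining rays have measure zero, the resonant term of eq.~(\ref{eq:main}) reduces to
\begin{gather}
\mathbb{N}_{ttl}=\mathcal{C}\int_{-\infty}^{\infty}W(\ell)Z(\ell)\,d\ell,\label{eq:line}\\
Z(\ell)=\Bigl\langle(iJ)^{-1/2}\prod|R_{tt}|^{2}R_{ll}\Bigr\rangle,\nonumber
\end{gather}
with $W(\ell)=\hat{F}_{T}(-\ell/c_{t},\ell/c_{t},\ell/c_{l})$. The average is over ordinary billiard orbits of length $\ell$, and the product is over their reflections. At incidence angle $\vartheta$, the clamping condition gives $R_{ll}=R(c_{l}/c_{t})$ and $|R_{tt}|=|R(c_{t}/c_{l})|$, where
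\[
R(\kappa)=\frac{\cos\vartheta\sqrt{\kappa^{2}-\sin^{2}\vartheta}-\sin^{2}\vartheta}{\cos\vartheta\sqrt{\kappa^{2}-\sin^{2}\vartheta}+\sin^{2}\vartheta}.
\]
The line shape is thus the Fourier transform of a classical function $Z$, fixed by the billiard and the speed ratio. The cutoff of Ref.~\cite{AW06} amounts to the guess $Z=(i\ell)^{-1/2}\exp(-3|\ell|/L)$.

The average in $Z$ converges absolutely despite caustics and grazing orbits, and for any $\ell_{0}$
\begin{equation}
\int_{0}^{\ell_{0}}\left|Z-(i\ell)^{-1/2}\right|d\ell\leq C\ell_{0}^{3/2}P/A.\label{eq:Zbound}
\end{equation}
To see this, let the two ends of a reflected orbit range over lengths $\Lambda,\Lambda'\leq\ell_{0}$ of its first and last chords. The field $J$ is affine in each end position, and its four coefficients have unit determinant. After rescaling to the unit square, one coefficient is at least $(\Lambda\Lambda'/2)^{1/2}$. Integration over the two ends then gives
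\[
\iint|J|^{-1/2}\leq C(\Lambda\Lambda')^{3/4}\leq C(\Lambda^{1/2}\Lambda'+\Lambda\Lambda'^{1/2}).
\]
The lengths $\Lambda'$ along one orbit add up to at most $2\ell_{0}$, and the invariant measure of all chords is $2P$. This bounds the first term, and time reversal bounds the second. The fraction of rays missing from the direct term is at most $P\ell/\pi A$, and eq.~(\ref{eq:Zbound}) follows.

The same estimate, with the Schwarz inequality, shows that nearly grazing incidence contributes a small part of this bound. For $\ell\ll L$ the other orbits have at most one reflection and $J\simeq\ell$. Hence, under the integral (\ref{eq:line}),
\begin{gather}
Z\simeq(i\ell)^{-1/2}\left[1-(1-\bar{R})\frac{P|\ell|}{\pi A}\right],\label{eq:perim}\\
\bar{R}=\int_{0}^{\pi/2}|R_{tt}|^{2}R_{ll}\cos\vartheta\,d\vartheta.\nonumber
\end{gather}
The boundless-medium correlator, integrated over the exact shape of the billiard, would give $\bar{R}=0$. The true value tends to one as $c_{l}/c_{t}$ grows. Thus reflections change the coefficient of $\sqrt{L}$, and cannot be replaced by a purely geometric cutoff.

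The role of bandwidth is now explicit. Let the source peaks be Gaussians of standard deviation $\beta$, and let the mismatch $\omega_{3}-\omega_{1}-\omega_{2}$ be resolved by a Gaussian of deviation $\beta_{0}$, the inverse observation time. Such a window is a rapidly convergent sum of those admitted above. It gives $W=\exp(i\delta\ell-\ell^{2}/2\ell_{w}^{2})$, with
\[
\ell_{w}^{-2}=2\beta^{2}(c_{t}^{-2}+c_{l}^{-2})+\beta_{0}^{2}c_{l}^{-2}.
\]
For $1\ll\ell_{w}\ll L$ the resonance takes the shape-independent form
\begin{equation}
\mathbb{N}_{ttl}\simeq\mathcal{C}\sqrt{2\ell_{w}}\int_{0}^{\infty}\frac{dv}{\sqrt{v}}\,e^{-(v-\delta\ell_{w})^{2}/2}.\label{eq:gauss}
\end{equation}
For observations shorter than a transit time this holds in every billiard of the class, by eq.~(\ref{eq:short}). For any fixed number of transit times it holds in the absence of recombination, by eq.~(\ref{eq:Zbound}), with $\ell_{w}/L$ taken small after $L\to\infty$.

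The normalized peak $A^{2}\mathbb{N}_{ttl}$ is therefore set by the bandwidth and not by $L$, which is the mechanism suggested in Ref.~\cite{AW06}. The $\sqrt{L}$ law is nevertheless correct. For $\Gamma\neq0$, eq.~(\ref{eq:short}) with $T/L$ small and fixed bounds $A^{2}\mathbb{N}$ above and below by multiples of $\sqrt{L}$. To observe it, $\beta$ and $\beta_{0}$ should be reduced as $1/L$, and each source peak then still contains a number of modes proportional to $L$. The background behaves differently, because its three waves keep in step: in the $lll$ channel $\ell_{w}=c_{l}/\beta_{0}$ at any bandwidth. For the nonlinearity of Ref.~\cite{AW06}, where $\Phi$ is proportional to the trace of the product of three strains, $\mathcal{C}_{lll}/\mathcal{C}_{ttl}=16(c_{t}/c_{l})^{7}$.

The limits of these results should be noted. They concern the coupling at lowest order in the nonlinearity, and do not cover corners, traction-free walls, or times that grow faster than $L$. The simulations of Ref.~\cite{AW06} were made on a dispersive lattice and ran to a fraction of the Heisenberg time, so no quantitative fit to them is claimed. Absence of recombination has been shown only for small $T/L$. It is not needed for eqs.~(\ref{eq:short}) and (\ref{eq:main}).

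In summary, the leading term of the wavevector resonance was derived for the exact modes of a clamped two-wavespeed billiard, with no statistical assumption and no adjustable length. At coarse frequency resolution the RWM value holds, with a relative error $O(T/L)$, and the normalized peak does not grow with size. At a resolution comparable to the inverse transit time the peak grows as $\sqrt{L}$. Its shape is then determined by the stability and reflection amplitudes of the billiard rays.

\end{document}
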